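\documentclass[11pt]{article}

\usepackage{amsthm,amssymb,amsmath,bbm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\tod}{\stackrel{\mathrm{d}}{\to}}
\newcommand{\tofd}{\stackrel{\mathrm{f.d.}}{\to}}
\newcommand{\eqd}{\stackrel{\mathrm{d}}{=}}

\title{Renewal shot noise processes with slowly varying normalization: the general finite mean case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $Y$ be a renewal shot noise process with an eventually nonincreasing response function $h$. Iksanov, Kabluchko and Marynych found the weak limit of $Y$ when $h$ is regularly varying of index $-1/2$, $h^2$ is not integrable and the time $\xi$ between shots has a moment of order $r>2$. Assuming only $\E\xi<\infty$, we describe all limit theorems for $Y$ with a diverging slowly varying normalization. We give a necessary and sufficient condition for convergence, identify the limit process, and show that the limit laws are exactly the spectrally negative self-decomposable ones. In particular, the theorem of those authors holds under $\E\xi^2<\infty$, regular variation of $h$ can be replaced by a weaker condition which is also necessary, and there is an $\alpha$-stable counterpart for each $\alpha\in[1,2)$. We also prove their conjecture on convergence without normalization. The proofs rest on an estimate for the Laplace functional of a renewal process which is uniform in the time horizon.
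\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\xi_1,\xi_2,\ldots$ be independent copies of a positive random variable $\xi$, and put $S_0:=0$ and $S_n:=\xi_1+\ldots+\xi_n$ for $n\in\N$. The {\it renewal shot noise process} with response function $h:\R^+\to\R$, where $\R^+:=[0,\infty)$, is
$$Y(t):=\sum_{k\geq 0}h(t-S_k)\1_{\{S_k\leq t\}},\quad t\geq 0.$$
Its theory and applications are surveyed in Chapter 3 of \cite{I16}. The following assumptions are in force throughout: {\it $\xi$ is nondegenerate with $\mu:=\E\xi<\infty$, and $h$ is measurable, locally bounded, and eventually nonnegative and nonincreasing.} We write $\sigma^2:={\rm Var}\,\xi\in(0,\infty]$.

We first recall what is known. Suppose that $\xi$ is attracted to an $\alpha$-stable law, $\alpha\in(1,2]$, and that $h$ is regularly varying of index $\beta\in(-1/\alpha,0]$. Then $(Y(ut))_{u>0}$, centered and divided by a regularly varying function of positive index, converges to a fractionally integrated stable process; see Theorem 2.7 in \cite{IMM14}. Nondecreasing response functions are treated in \cite{I13,IR20}. The case $\mu=\infty$, which is of a different nature and is not considered here, is treated in \cite{IKMS17,IMM14,KM16}.

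If $h$ decays faster and $\xi$ is nonarithmetic, no normalization is needed. For directly Riemann integrable $h$ the process $(Y(t+u))_{u\in\R}$ has a stationary limit \cite{IMM17}. For nonintegrable $h$, Theorem 2.4 in \cite{IMM14} gives conditions under which $Y(t)-\mu^{-1}\int_0^th(y)\dd y$ converges in distribution. These include smoothness of $h$ when $\sigma^2=\infty$. It was conjectured in the introduction of \cite{IKM16} that the time shifts of this centered process converge jointly when $\sigma^2<\infty$ and $h^2$ is integrable.

At the boundary $\beta=-1/\alpha$ the only result we know of is that of Iksanov, Kabluchko and Marynych \cite{IKM16}. Put $m(t):=\int_0^th^2(y)\dd y$. They proved that if $\E\xi^r<\infty$ for some $r>2$, $h$ is right-continuous and regularly varying of index $-1/2$, $m(t)\to\infty$, and $g$ is nondecreasing in $u$ with $m(g(t,u))/m(t)\to u$, then
\begin{equation}\label{old}
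\bigg(\frac{Y(t+g(t,u))-\mu^{-1}\int_0^{t+g(t,u)}h(y)\dd y}{\sqrt{\sigma^2\mu^{-3}m(t)}}\bigg)_{u\in[0,1]}~\tofd~(X_2(u))_{u\in[0,1]}.
\end{equation}
Here $\tofd$ is weak convergence of finite-dimensional distributions and $X_2$ is the Gaussian process defined below. The moment of order $r>2$ is needed there for a strong approximation by Brownian motion.

In this paper we determine all limit theorems with a diverging slowly varying normalization under the standing assumptions alone. The answer is expressed through
$$\eta:=1-\xi/\mu,\qquad H(\theta):=\mu^{-1}\E\big((\theta\eta)^2\wedge 1\big),\qquad G(t,x):=\int_0^tH(h(y)/x)\dd y,$$
and through the inverse $\Psi:\R^+\to\R^+$ of the function $s\mapsto-\log\E e^{-s\xi}$. Note that
\begin{equation}\label{H}
H(\theta)\leq H(\rho\theta)\leq\rho^2H(\theta),\quad \rho\geq 1.
\end{equation}
If $\int_0^\infty H(h(y))\dd y=\infty$, then $G(t,x)\to\infty$ as $t\to\infty$ for each fixed $x>0$. In that case there are nondecreasing functions $a$ with
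\begin{equation}\label{norm}
\lim_{t\to\infty}G(t,a(t))=1,
\end{equation}
for instance $a(t)=\inf\{x\geq1:G(t,x)\leq1\}$, and all of them diverge to $\infty$.

We now define the limit processes. Let $L_2$ be a standard Brownian motion. For $\alpha\in[1,2)$, let $L_\alpha$ be the $\alpha$-stable L\'evy process without positive jumps whose L\'evy measure gives mass $(1-\alpha/2)r^{-\alpha}$ to $(-\infty,-r)$. Its drift is fixed by $\E L_\alpha(1)=0$ if $\alpha>1$ and by $\E e^{L_1(1)}=1$ if $\alpha=1$. Let $D_\alpha$ be a process with independent values, independent of $L_\alpha$, such that $D_\alpha(u)\eqd L_\alpha(u)$. Set
$$X_\alpha(u):=L_\alpha(1-u)+D_\alpha(u),\quad u\in[0,1].$$

\begin{Theorem}\label{main}
Let $\alpha\in[1,2]$, let $\int_0^\infty H(h(y))\dd y=\infty$, and let $a$ be a nondecreasing function satisfying \eqref{norm}. Let $g:\R^+\times[0,1]\to\R^+$ satisfy $a(g(t,u))/a(t)\to u^{1/\alpha}$ as $t\to\infty$ for each $u\in[0,1]$. Suppose that at least two of the following conditions hold.
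\begin{itemize}
\item[{\rm(DA)}] $\xi$ belongs to the domain of attraction of an $\alpha$-stable law.
\item[{\rm(RV)}] $h$ is regularly varying at $\infty$ of index $-1/\alpha$.
\item[{\rm(SV)}] $a$ is slowly varying at $\infty$.
\end{itemize}
Then, as $t\to\infty$,
\begin{equation}\label{new}
\bigg(\frac{Y(t+g(t,u))-b(t+g(t,u))}{a(t)}\bigg)_{u\in[0,1]}~\tofd~(X_\alpha(u))_{u\in[0,1]},
\end{equation}
where $b(t)=\mu^{-1}\int_0^th(y)\dd y$ if $\alpha>1$ and $b(t)=a(t)\int_0^t\Psi(h^+(y)/a(t))\dd y$ if $\alpha=1$. Conversely, if \eqref{new} holds with some function $b$, then {\rm(SV)} holds.
\end{Theorem}

Under (SV) one may take $g(t,u)=\inf\{s\geq0:a(s)\geq u^{1/\alpha}a(t)\}$. For the normalization used in \eqref{old} we obtain the following sharp form of the result of \cite{IKM16}.

\begin{Cor}\label{cor}
Suppose that $m(t)\to\infty$ and $m(g(t,u))/m(t)\to u$ for each $u\in[0,1]$. If $\sigma^2<\infty$, then \eqref{old} holds if and only if $m$ is slowly varying. If $\sigma^2=\infty$, then no centering makes $Y(t)/\sqrt{m(t)}$ tight as $t\to\infty$.
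\end{Cor}

\begin{Rem}\label{examples}
Here are examples not covered by \cite{IKM16}.

\noindent{\sc No regular variation of $h$}. If $\sigma^2<\infty$ and $h(y)=2^{-k/2}$ for $y\in[2^k,2^{k+1})$, $k\geq0$, then $m(t)\sim\log_2t$, and \eqref{old} holds with $g(t,u)=t^u$.

\noindent{\sc Infinite variance}. Let $\Prob\{\xi>x\}\sim cx^{-\alpha}$ and $h(y)\sim y^{-1/\alpha}$. For $\alpha\in(1,2)$ one may take $a^\alpha(t)\sim 2c(2-\alpha)^{-1}\mu^{-1-\alpha}\log t$ and $g(t,u)=t^u$. For $\alpha=2$ one may take $a(t)\sim(c/(2\mu^3))^{1/2}\log t$ and $g(t,u)=t^{\sqrt u}$.

\noindent{\sc No domain of attraction}. Let $\Prob\{\xi=2^k\}=c2^{-\alpha k}$, $k\in\N$, and $h(y)\sim y^{-1/\alpha}$, where $\alpha\in(1,2)$. Then $\theta^{-\alpha}H(\theta)$ is asymptotically periodic in $\log\theta$ as $\theta\to0+$, and $a(t)$ may be taken asymptotic to a multiple of $(\log t)^{1/\alpha}$. Thus the limit is stable although $\xi$ is not attracted to a stable law.
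\end{Rem}

Theorem \ref{main} is derived from a general classification. Call an infinitely divisible random variable $V$ {\it spectrally negative} if its L\'evy measure $\nu$ vanishes on $(0,\infty)$; normal laws are included. If $\varsigma^2$ is the variance of the Gaussian component of $V$, put
$$M_V(\lambda):=\varsigma^2\lambda^2+\int\big((\lambda x)^2\wedge1\big)\nu(\dd x),\quad\lambda\geq0.$$
This function determines the law of a spectrally negative $V$ up to a shift (Lemma \ref{id}). For $V=L_\alpha(1)$ it equals $\lambda^\alpha$. Recall that $V$ is {\it self-decomposable} if and only if there is a process $(A(u))_{u\geq0}$ with independent increments such that $A(u)\eqd uV$ (Theorem 16.1 in \cite{Sato}).

\begin{Theorem}\label{general}
Let $a(t)\to\infty$.

\noindent{\rm(a)} There are a function $b$ and a random variable $V$ such that
\begin{equation}\label{onedim}
(Y(t)-b(t))/a(t)~\tod~V,\quad t\to\infty,
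\end{equation}
if and only if the finite limit $M(\lambda):=\lim_{t\to\infty}G(t,a(t)/\lambda)$ exists for all $\lambda>0$ and $M(0+)=0$. In this case $V$ is infinitely divisible and spectrally negative, and $M_V=M$. One may take $b(t)=a(t)\int_0^t\Psi(h^+(y)/a(t))\dd y$, and then $\E e^V=1$.

\noindent{\rm(b)} Suppose that \eqref{onedim} holds and that $a$ is nondecreasing and slowly varying. Then $V$ is self-decomposable. If $a(g(t,u))/a(t)\to u$ for each $u\in[0,1]$, then
$$\bigg(\frac{Y(t+g(t,u))-b(t+g(t,u))}{a(t)}\bigg)_{u\in[0,1]}~\tofd~\big(A(1)-A(u)+D(u)\big)_{u\in[0,1]},$$
where $A$ is as above and $D$ is a process with independent values $D(u)\eqd uV$ which is independent of $A$.

\noindent{\rm(c)} Every nondegenerate spectrally negative self-decomposable law arises in {\rm(b)} for some $\xi$, $h$, $a$ and $b$.
\end{Theorem}

\begin{Rem}
For nondegenerate $V$, monotonicity of $a$ is no restriction. Indeed, if $a(s_n)\geq\rho a(t_n)$ for some $\rho>1$ and $t_n\geq s_n\to\infty$, then $M(\lambda)\leq M(\lambda/\rho)$ for all $\lambda$, which forces $M\equiv0$. So $a$ is asymptotically equivalent to a nondecreasing function.
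\end{Rem}

Behind Theorem \ref{general} is a comparison which holds for every diverging normalization and every choice of times. Let $(\tau_k)$ be the points of a Poisson process of intensity $1/\mu$ on $\R^+$, let $(\eta_k)$ be independent copies of $\eta$ which are independent of $(\tau_k)$, and put
$$Z(t):=\sum_{k\geq1}\eta_kh(t-\tau_k)\1_{\{\tau_k\leq t\}},\quad t\geq0.$$
We say that $U_n$ converges to $V$ {\it after centering} if $U_n-c_n\tod V$ for some nonrandom $c_n$.

\begin{Theorem}\label{transfer}
Let $a_n\to\infty$, let $t_{n,1},\ldots,t_{n,d}\geq0$ be arbitrary, and let $V$ be a random vector in $\R^d$. Then $(Y(t_{n,i})/a_n)_{i\leq d}$ converges to $V$ after centering if and only if $(Z(t_{n,i})/a_n)_{i\leq d}$ does.
\end{Theorem}

Theorem \ref{transfer} reduces the limit problem for $Y$ to one for infinitely divisible laws. Convergence criteria for Poisson shot noise go back to Lane \cite{Lane}.

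The last result shows that the integral condition in Theorem \ref{main} marks exactly where normalization becomes necessary. Let $(S_k^\ast)_{k\in\mathbb{Z}}$ be the stationary renewal point process on $\R$ generated by $\xi$.

\begin{Theorem}\label{stationary}
{\rm(a)} If $\int_0^\infty H(h(y))\dd y=\infty$, then $Y(t_n)-b_n$ is not tight for any $t_n\to\infty$ and $b_n\in\R$.

\noindent{\rm(b)} Suppose that $\int_0^\infty H(h(y))\dd y<\infty$, $\xi$ is nonarithmetic and $h$ is a.e.\ continuous. Put $b(t):=\int_0^t\Psi(h^+(y))\dd y$. Then the limits
$$Y^\ast(u):=\lim_{T\to\infty}\Big(\sum_{k\in\mathbb{Z}}h(u-S^\ast_k)\1_{\{0\leq u-S_k^\ast\leq T\}}-b(T)\Big)$$
exist in probability, and $(Y(t+u)-b(t+u))_{u\in\R}\tofd(Y^\ast(u))_{u\in\R}$ as $t\to\infty$. The function $b(t)$ may be replaced by $\mu^{-1}\int_0^th(y)\dd y$ if and only if
\begin{equation}\label{linear}
\int_0^\infty\E\big((\eta h(y))^2\wedge|\eta h(y)|\big)\dd y<\infty.
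\end{equation}
\end{Theorem}

For $\sigma^2<\infty$, condition \eqref{linear} says that $h^2$ is integrable, so part (b) proves the conjecture from \cite{IKM16}. It also shows that the convergence in distribution in Theorem 2.4 of \cite{IMM14} needs no smoothness of $h$.

Let us indicate the method. It is known from large deviation theory that the logarithmic moment generating function of the number of renewals in $[0,t]$ grows like $t\Psi$; see Glynn and Whitt \cite{GW}. We show that, for small nonnegative piecewise monotone $f$,
$$\log\E\exp\Big(\sum_{k\geq0}f(S_k)\Big)=\int_0^\infty\Psi(f(y))\dd y+o(1),$$
with an error which does not depend on the length of the support of $f$. Up to a linear term, $\Psi$ is close to the cumulant function of the compound Poisson process driving $Z$. Only positive exponents are used, and this is why heavy tails of $\xi$ cause no difficulty.

Section \ref{tech} contains this estimate and three further lemmas. Theorems \ref{transfer}, \ref{general}, \ref{main} and \ref{stationary} are proved, in this order, in Sections \ref{sec:transfer}--\ref{sec:stationary}. Integrals without limits of functions on $\R^+$ are taken over $\R^+$, the supremum norm is denoted by $\|\cdot\|$, and $C$ is a constant which may change from line to line.

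\section{Technical background}\label{tech}

Say that a function on $\R^+$ is {\it $p$-monotone} if $\R^+$ can be partitioned into at most $p$ intervals on each of which the function is monotone. Put
$$\omega(\theta):=\E\big((1+\xi)(1\wedge\theta\xi)\big).$$
Since $\mu<\infty$, we have $\omega(0+)=0$. The proof of the first lemma combines an exponential change of measure with the moment argument of Khas'minskii \cite{Khas}.

\begin{Lemma}\label{key}
For each $p\in\N$ there are $C,\theta_0>0$, depending only on $p$ and the law of $\xi$, such that
$$\bigg|\log\E\exp\Big(\sum_{k\geq0}f(S_k)\Big)-\int\Psi(f(y))\dd y\bigg|\leq C\omega(\|f\|)$$
for every $p$-monotone $f:\R^+\to[0,\theta_0]$ with bounded support.
\end{Lemma}

\begin{proof}
Assume that $\theta:=\|f\|\leq1$ and that $f$ vanishes on $(T,\infty)$. Put $\gamma:=\Psi\circ f$. Convexity of $\Psi$ gives $\gamma\leq\Psi(\theta)\leq\Psi(1)\theta$. By the definition of $\Psi$, we have $e^{-f(y)}=\E e^{-\xi\gamma(y)}$. Define $f_0$ and $\delta$ by
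$$e^{-f_0(y)}:=\E\exp\Big(-\int_y^{y+\xi}\gamma(z)\dd z\Big),\qquad\delta:=f-f_0.$$
Then $0\leq f_0\leq\theta$, and $f_0$ vanishes on $(T,\infty)$.

Let $\Q_y$ be the law of the Markov chain $(S_k)$ started at $y$ whose increment from a point $z$ has distribution
$$\exp\Big(f_0(z)-\int_z^{z+x}\gamma(s)\dd s\Big)\Prob\{\xi\in\dd x\}.$$
From any point, the increment is at least $\mu$ with probability at least $q:=\E e^{-\Psi(1)\xi}\1_{\{\xi\geq\mu\}}>0$. Hence the chain tends to $\infty$, and the expected number of its visits to each cell $[j\mu,(j+1)\mu)$ is at most $1/q$. On the event that $S_n$ is the first point beyond $T$, the density of $(S_0,\ldots,S_n)$ under $\Q_0$ with respect to $\Prob$ is $\exp(\sum_{k\geq0}f_0(S_k)-\int\gamma(y)\dd y)$. Summing over $n$ we obtain
\begin{equation}\label{tilt}
\E\exp\Big(\sum_{k\geq0}f(S_k)-\int\gamma(y)\dd y\Big)=\E_{\Q_0}\exp\Big(\sum_{k\geq0}\delta(S_k)\Big).
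\end{equation}

Next we bound $\delta$. Since $f$ and $f_0$ take values in $[0,1]$,
$$|\delta(y)|\leq e\,\E\Big|e^{-\xi\gamma(y)}-\exp\Big(-\int_y^{y+\xi}\gamma(z)\dd z\Big)\Big|.$$
Fix the value $\xi=x$ and let $y$ lie in the $j$th cell. The modulus on the right is at most the oscillation of $e^{-x\gamma}$ over $J_j:=[j\mu,(j+1)\mu+x]$. The function $e^{-x\gamma}$ is $p$-monotone with values in $[e^{-x\Psi(\theta)},1]$, so its total variation is at most $2p(1\wedge\Psi(1)\theta x)$. The intervals $J_j$ split into at most $2+x/\mu$ families of nonoverlapping intervals. Therefore
$$\sum_{j\geq0}\ \sup_{j\mu\leq y<(j+1)\mu}|\delta(y)|\leq2ep\,\E\big((2+\xi/\mu)(1\wedge\Psi(1)\theta\xi)\big)\leq C\omega(\theta),$$
and consequently
$$\rho:=\sup_{y\geq0}\E_{\Q_y}\sum_{k\geq0}|\delta(S_k)|\leq C\omega(\theta).$$
Choose $\theta_0$ so that this forces $\rho\leq1/2$. By the Markov property,
$$\E_{\Q_0}\Big(\sum_{k\geq0}|\delta(S_k)|\Big)^n\leq n!\sum_{k_1\leq\ldots\leq k_n}\E_{\Q_0}\prod_{i=1}^n|\delta(S_{k_i})|\leq n!\rho^n.$$
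Thus the right-hand side of \eqref{tilt} is at most $(1-\rho)^{-1}\leq e^{2\rho}$. By Jensen's inequality it is at least $e^{-\rho}$.
\end{proof}

For a bounded measurable $f\geq0$ with bounded support, put $I(f):=\sum_{k\geq1}\eta_kf(\tau_k)$. Since $\eta\leq1$ and $\E\eta=0$,
\begin{equation}\label{campbell}
\log\E e^{I(f)}=\int\kappa(f(y))\dd y,\qquad\text{where}\quad\kappa(\theta):=\mu^{-1}\E(e^{\theta\eta}-1-\theta\eta).
\end{equation}
The next lemma compares $\Psi$ with $\kappa$. Set $R(\theta):=\Psi(\theta)-\theta/\mu-\kappa(\theta)$.

\begin{Lemma}\label{compare}
{\rm(a)} For fixed $\lambda\in(\R^+)^d$, as $x\to0$ in $(\R^+)^d$,
$$R(\lambda\cdot x)-\sum_{i=1}^d\lambda_iR(x_i)=o\Big(\sum_{i=1}^dH(x_i)\Big),\qquad\kappa(\lambda\cdot x)-\sum_{i=1}^d\lambda_i\kappa(x_i)=O\Big(\sum_{i=1}^dH(x_i)\Big).$$

\noindent{\rm(b)} $\kappa(2\theta)-2\kappa(\theta)\geq H(\theta)/4$ for $\theta\geq0$.

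\noindent{\rm(c)} As $\theta\to0+$, we have $\kappa(\theta)\asymp\E((\theta\eta)^2\wedge|\theta\eta|)$ and $R(\theta)=o(\kappa(\theta))$.
\end{Lemma}

\begin{proof}
For $\theta>0$ put $v(\theta):=\E\eta^2e^{\theta\eta}=\mu\kappa''(\theta)$ and $w(\theta):=\E\eta^2e^{-\theta|\eta|/2}$. We first show that
\begin{equation}\label{second}
\kappa''(\theta)=O(w(\theta)),\qquad R''(\theta)=o(w(\theta)),\qquad\theta\to0+.
\end{equation}
The first relation follows from $\eta\leq2-|\eta|$. For the second, let $k(z):=\log\E e^{z\eta}\geq0$, and note that $k(0)=k'(0+)=0$. The number $z=\mu\Psi(\theta)$ solves $z-k(z)=\theta$. Hence $z\geq\theta$, $z\sim\theta$ and
$$\mu\Psi''(\theta)=\frac{k''(z)}{(1-k'(z))^3}=\frac{v(z)e^{-k(z)}-k'(z)^2}{(1-k'(z))^3}\sim v(z),$$
because $v$ is bounded away from zero near the origin. Moreover,
$$|v(z)-v(\theta)|\leq e^{2z}(z-\theta)\E|\eta|^3e^{-\theta|\eta|}\leq e^{2z}\frac{z-\theta}{\theta}w(\theta)=o(w(\theta)).$$
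This proves \eqref{second}. Integrating under the expectation gives
\begin{equation}\label{w}
\int_0^\theta zw(z)\dd z\leq4\mu H(\theta),\qquad\int_0^\theta(\theta-z)w(z)\dd z\leq2\E\big((\theta\eta)^2\wedge|\theta\eta|\big).
\end{equation}

(a) Let $F$ be $R$ or $\kappa$, so that $F(0)=F'(0+)=0$. Put $s:=x_1+\ldots+x_d>0$ and $\rho:=\max(1,\lambda_1,\ldots,\lambda_d)$. For $0\leq z\leq\rho s$,
$$|F(z)-zF'(s)|\leq|F(z)-zF'(z)|+z|F'(z)-F'(s)|\leq(1+\rho)\int_0^{\rho s}y|F''(y)|\dd y.$$
Apply this with $z=\lambda\cdot x$ and with $z=x_i$. The terms containing $F'(s)$ cancel in $F(\lambda\cdot x)-\sum_i\lambda_iF(x_i)$. It remains to use \eqref{second}, \eqref{w} and the bound $H(\rho s)\leq(\rho d)^2\max_iH(x_i)$.

(b) The left-hand side equals $\mu^{-1}\E(e^{\theta\eta}-1)^2$, and $|e^x-1|\geq(|x|\wedge1)/2$ for all real $x$.

(c) We have $e^x-1-x\asymp x^2\wedge|x|$ on $(-\infty,1]$ and $R(\theta)=\int_0^\theta(\theta-z)R''(z)\dd z$. Now use \eqref{second} and \eqref{w}.
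\end{proof}

The following continuity theorem is known; see \cite{MRS} for $d=1$.

\begin{Lemma}\label{mgf}
Let $U_n$ and $U$ be random vectors in $\R^d$. If $\E e^{\lambda\cdot U_n}\to\E e^{\lambda\cdot U}<\infty$ for all $\lambda\in(0,\infty)^d$, then $U_n\tod U$.
\end{Lemma}

\begin{proof}
Multiply the laws of $U_n$ and $U$ by $e^{x_1+\ldots+x_d}$ and normalize. The moment generating functions of the new laws converge in a neighborhood of the origin, so these laws converge weakly. Hence $\E\varphi(U_n)\to\E\varphi(U)$ for all continuous $\varphi$ with compact support, which suffices.
\end{proof}

The last lemma restates the classical convergence criterion for infinitely divisible laws.

\begin{Lemma}\label{id}
Let $f_n\geq0$ be measurable functions with bounded supports and $\|f_n\|\to0$. Then $I(f_n)$ converges after centering if and only if the finite limit $M(\lambda):=\lim_n\int H(\lambda f_n(y))\dd y$ exists for all $\lambda>0$ and $M(0+)=0$. The limit $V$ is infinitely divisible and spectrally negative with $M_V=M$, and this determines its law up to a shift.
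\end{Lemma}

\begin{proof}
The L\'evy measure $\nu_n$ of $I(f_n)$ is carried by $(-\infty,\|f_n\|]$. Put $K_n(\dd x):=(x^2\wedge1)\nu_n(\dd x)$. By Theorem 1 in \S19 of \cite{GK}, $I(f_n)$ converges after centering if and only if $K_n$ converges weakly to a finite measure $K$. In that case $K=\varsigma^2\delta_0+(x^2\wedge1)\nu(\dd x)$, where $\varsigma^2$ and $\nu$ are the characteristics of the limit. We have
$$\int H(\lambda f_n(y))\dd y=\int_\R\frac{(\lambda x)^2\wedge1}{x^2\wedge1}K_n(\dd x),$$
and the integrand on the right is bounded and continuous. This proves necessity and the formula $M_V=M$.

Conversely, $K_n(\R)=\int H(f_n(y))\dd y$ and $K_n(\{|x|\geq r\})\leq\int H(f_n(y)/r)\dd y$ for $r\geq1$. So the stated condition makes $(K_n)$ relatively compact. Each limit point is carried by $(-\infty,0]$ and is determined by $M$ through the identity
$$r^2M(1/r)=\varsigma^2+2\int_0^rx\,\nu((-\infty,-x))\dd x,\quad r>0.\qedhere$$
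\end{proof}

\section{Proof of Theorem \ref{transfer}}\label{sec:transfer}

Let $f_{n,1},\ldots,f_{n,d}$ be nonnegative functions with bounded supports such that $\|f_{n,i}\|\to0$. Suppose that all their linear combinations with nonnegative coefficients are $p$-monotone, with $p$ independent of $n$. Define random vectors $\hat Y_n$ and $\hat Z_n$ by
$$\hat Y_{n,i}:=\sum_{k\geq0}f_{n,i}(S_k)-\int\Psi(f_{n,i}(y))\dd y,\qquad\hat Z_{n,i}:=I(f_{n,i})-\int\kappa(f_{n,i}(y))\dd y,$$
and put $\Lambda_n:=\sum_{i=1}^d\int H(f_{n,i}(y))\dd y$. Lemma \ref{key}, formula \eqref{campbell} and Lemma \ref{compare}(a) give, for each $\lambda\in(\R^+)^d$,
\begin{equation}\label{core}
\log\E e^{\lambda\cdot\hat Y_n}=\log\E e^{\lambda\cdot\hat Z_n}+o(1+\Lambda_n),\qquad\log\E e^{\lambda\cdot\hat Z_n}=O(\Lambda_n).
\end{equation}
Also, $\E e^{\hat Z_{n,i}}=1$ and $\E e^{\hat Y_{n,i}}\to1$.

\begin{Prop}\label{prop}
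Let $(U_n)$ be one of the sequences $(\hat Y_n)$ and $(\hat Z_n)$, and let $c_n\in\R^d$.

\noindent{\rm(a)} If $U_n-c_n$ is tight, then $\Lambda_n$ is bounded.

\noindent{\rm(b)} If $U_n-c_n\tod V$, then $c_n$ converges to some $c$, both $\hat Y_n$ and $\hat Z_n$ converge in distribution to $V+c$, and $\E e^{V_i+c_i}=1$ for all $i$.
\end{Prop}

\begin{proof}
{\sc Step 1} (Part (b) for bounded $\Lambda_n$). By \eqref{core}, $\E e^{\lambda\cdot U_n}$ is bounded in $n$ for each $\lambda\in(\R^+)^d$. Recall that $\E e^{U_{n,i}}\to1$. The Markov and Paley--Zygmund inequalities yield
$$\Prob\{U_{n,i}>x\}\leq Ce^{-x},\qquad\liminf_{n\to\infty}\Prob\{U_{n,i}>-1\}>0.$$
As $U_n-c_n$ is tight, $(c_n)$ must be bounded. If $c_n\to c$ along a subsequence, then, along it, $U_n\tod V+c$, and uniform integrability gives $\E e^{\lambda\cdot U_n}\to\E e^{\lambda\cdot(V+c)}<\infty$. In particular $\E e^{V_i+c_i}=1$. This determines $c$, so the whole sequence converges. By \eqref{core},
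\begin{equation}\label{both}
\lim_{n\to\infty}\E e^{\lambda\cdot\hat Y_n}=\lim_{n\to\infty}\E e^{\lambda\cdot\hat Z_n}=\E e^{\lambda\cdot(V+c)},
\end{equation}
and Lemma \ref{mgf} applies.

\noindent{\sc Step 2} (Part (a)). We may take $d=1$. Suppose that $\Lambda_n\to\infty$ along a subsequence. Along it, choose $\varepsilon_n\in(0,1)$ with $\int H(\varepsilon_nf_n(y))\dd y=1$. By \eqref{H}, $\varepsilon_n^2\Lambda_n\leq1$, so $\varepsilon_n\to0$. Let $U_n'$ and $\hat Z_n'$ be the analogues of $U_n$ and $\hat Z_n$ for the functions $\varepsilon_nf_n$. Then $U'_n$ differs by a constant from $\varepsilon_n(U_n-c_n)$, which tends to zero in probability. Step 1 applies with $V=0$, hence $c=0$, and \eqref{both} gives $\E e^{2\hat Z_n'}\to1$. However, by Lemma \ref{compare}(b),
$$\log\E e^{2\hat Z'_n}=\int\big(\kappa(2\varepsilon_nf_n(y))-2\kappa(\varepsilon_nf_n(y))\big)\dd y\geq1/4.$$
This contradiction proves (a). Together with Step 1, it also proves (b).
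\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Choose $T_0$ so that $h$ is nonnegative and nonincreasing on $[T_0,\infty)$, and replace $h(y)$ by $h(y\vee T_0)$. The expected number of renewals in an interval of length $T_0$ is bounded. Hence $Y(t)$ changes by a random variable which is bounded in $L^1$ uniformly in $t$, and the same is true of $Z(t)$. As $a_n\to\infty$, we may therefore assume that $h$ is nonnegative and nonincreasing on $\R^+$. Now apply Proposition \ref{prop}(b), with $p=d+1$, to
$$f_{n,i}(y):=a_n^{-1}h(t_{n,i}-y)\1_{[0,t_{n,i}]}(y).\qedhere$$
\end{proof}

The same replacement changes $G(t,x)$ by $o(1)$ as $x\to\infty$, uniformly in $t$, and it changes the centering functions in Theorems \ref{main} and \ref{general} by $O(1)$. So in Sections \ref{sec:general} and \ref{sec:main} we assume that $h$ is nonnegative and nonincreasing on $\R^+$. The centerings in Lemma \ref{id} and Proposition \ref{prop} can be chosen to depend on the functions $f$ alone. Hence these results also apply to families indexed by $t\to\infty$. From now on, unspecified limits are taken as $t\to\infty$.

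\section{Proof of Theorem \ref{general}}\label{sec:general}

Part (a) follows from Proposition \ref{prop}(b) and Lemma \ref{id}, applied to
$$f_t(y):=h(t-y)\1_{[0,t]}(y)/a(t),$$
for which $\int H(\lambda f_t(y))\dd y=G(t,a(t)/\lambda)$. Part (b) is proved in Steps 1--3 and part (c) in Step 4.

\medskip
\noindent{\sc Step 1} (Consequences of slow variation). Let $s(t)\geq0$ satisfy $a(s(t))/a(t)\to u\in[0,1]$. Then
\begin{equation}\label{scale}
G(s(t),a(t)/\lambda)\to M(u\lambda),\quad\lambda>0,
\end{equation}
where $M(0):=0$. If $u>0$, then $s(t)\to\infty$, and \eqref{scale} follows from part (a) and \eqref{H}. If $u=0$, then for any $\varepsilon>0$, any large $s_0$ and all large $t$, the left-hand side is at most
$$s_0H(\lambda h(0)/a(t))+\sup_{s\geq s_0}G(s,a(s)/\varepsilon).$$
Let $t\to\infty$, then $s_0\to\infty$, and then $\varepsilon\to0$.

Since $a(2t)\sim a(t)$, relation \eqref{scale} gives
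$$tH(h(2t)/a(2t))\leq G(2t,a(t))-G(t,a(t))\to0.$$
Thus $sH(h(s)/a(s))\to0$ as $s\to\infty$. As $a$ is nondecreasing and diverges, it follows that
\begin{equation}\label{block}
\sup_{s\leq T(t)}sH(h(s)/a(t))\to0\quad\text{whenever }a(T(t))\sim a(t).
\end{equation}

Fix $0\leq u_1<\ldots<u_d\leq1$, and write $g_0:=0$ and $g_i:=g(t,u_i)$. Slow variation and monotonicity of $a$ imply that $g_{i-1}\leq g_i/2$ for large $t$. They also imply $a(t+g_i)\sim a(t)$, because $a(t)\leq a(t+g_i)\leq a(2(t\vee g_i))$.

\medskip
\noindent{\sc Step 2} (Removing negligible terms). Write $Z(t+g_i)=a(t)(P_i+Q_i+E_i-E_i')$, where
\begin{align*}
a(t)P_i&:=\sum_k\eta_kh(t-\tau_k)\1_{\{\tau_k\leq t-g_i\}},\\
a(t)Q_i&:=\sum_k\eta_kh(t+g_i-\tau_k)\1_{\{t+g_{i-1}<\tau_k\leq t+g_i\}},\\
a(t)E_i&:=\sum_k\eta_kh(t+g_i-\tau_k)\1_{\{t-g_i<\tau_k\leq t+g_{i-1}\}},\\
a(t)E'_i&:=\sum_k\eta_k\big(h(t-\tau_k)-h(t+g_i-\tau_k)\big)\1_{\{\tau_k\leq t-g_i\}}.
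\end{align*}
Each of the four variables has the form $I(f)$ with $f\geq0$. We claim that $E_i$ and $E_i'$ converge to zero after centering. By Lemma \ref{id} and \eqref{H}, it is enough to show that $\int H(f(y))\dd y\to0$ for the corresponding $f$.

In $E_i$ the argument of $h$ lies in $[g_i/2,2g_i]$. So the integral is at most $2g_iH(h(g_i/2)/a(t))$, which tends to zero by \eqref{block}.

For $E'_i$ we use the inequality
$$H(\theta-\theta')\leq\rho^2\big(H(\theta/\rho)-H(\theta'/\rho)\big)+H(\theta/\rho),\qquad0\leq\theta'\leq\theta,\quad\rho\geq1.$$
To check it, use $(\theta-\theta')^2\leq\theta^2-\theta'^2$ on the event $\{\theta|\eta|\leq\rho\}$ and the trivial bound $1$ on its complement. For $g_i\leq t$ it yields
$$\int_{g_i}^tH\Big(\frac{h(z)-h(z+g_i)}{a(t)}\Big)\dd z\leq\rho^2g_iH(h(g_i)/a(t))+G(t,\rho a(t)),$$
while $E_i'=0$ for $g_i>t$. By \eqref{block}, the right-hand side tends to $M(1/\rho)$. Letting $\rho\to\infty$ proves the claim.

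\medskip
\noindent{\sc Step 3} (Identification of the limit). Put $P_{d+1}:=0$, $g_{d+1}:=t$ and $u_{d+1}:=1$. The variables $Q_1,\ldots,Q_d$ and $P_j-P_{j+1}$, $j\leq d$, involve disjoint time intervals and are therefore independent. By \eqref{scale}, the integrals $\int H(\lambda f(y))\dd y$ for $Q_i$ and for $P_j-P_{j+1}$ are, respectively,
\begin{gather*}
G(g_i-g_{i-1},a(t)/\lambda)\to M(u_i\lambda),\\
G(g_{j+1}\wedge t,a(t)/\lambda)-G(g_j\wedge t,a(t)/\lambda)\to M(u_{j+1}\lambda)-M(u_j\lambda).
\end{gather*}
Note that $M_{uV}(\lambda)=M(u\lambda)$, and that the functions $M_V$ add when independent variables are added. By Lemma \ref{id}, after centering, $Q_i$ converges to $u_iV$, and $P_j-P_{j+1}$ converges to a variable $W_j$ such that $u_jV+W_j\eqd u_{j+1}V$ with independent summands.

The $u_j$ are arbitrary, and a function $g$ with the required property exists, for example $g(t,u)=\inf\{s\geq0:a(s)\geq ua(t)\}$. Hence $V$ is self-decomposable. Its characteristic function has no zeros, so $W_j\eqd A(u_{j+1})-A(u_j)$.

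It follows that $(Z(t+g_i)/a(t))_{i\leq d}$ converges after centering to $(A(1)-A(u_i)+D(u_i))_{i\leq d}$. By Theorem \ref{transfer}, so does $(Y(t+g_i)/a(t))_{i\leq d}$. Each coordinate of the limit has the law of $V$. On the other hand, $(Y(t+g_i)-b(t+g_i))/a(t)\tod V$ by \eqref{onedim} and $a(t+g_i)\sim a(t)$. So the centering of the $i$th coordinate must be $b(t+g_i)/a(t)+o(1)$. This proves part (b).

\medskip
\noindent{\sc Step 4} (Every admissible law occurs). Let $V$ be nondegenerate, self-decomposable and spectrally negative, with characteristics $\varsigma^2$ and $\nu$. By Theorem 17.5 in \cite{Sato}, there is an infinitely divisible $W$ with Gaussian variance $\varsigma_W^2=2\varsigma^2$ and a L\'evy measure $\nu_W$ such that $\nu(\cdot)=\int_0^1\nu_W(\cdot/u)\,\dd u/u$. Thus $W$ is spectrally negative and
$$M_V(\lambda)=\int_0^1M_W(\lambda u)\frac{\dd u}{u}.$$

We first construct $\xi$, following Khinchin's argument for domains of partial attraction (see \cite{GK}). Let $\pi_i$ be the restriction of $\nu_W(-\,\cdot)$ to $[1/i,i]$ plus an atom of mass $\varsigma_W^2i^2$ at $1/i$. Then $\int((\lambda x)^2\wedge1)\pi_i(\dd x)\to M_W(\lambda)$ as $i\to\infty$. If $x_i$ increases fast enough, the measure $\sum_ix_i^{-3/2}\pi_i(\cdot/x_i)$ has total mass and first moment less than $1/2$. Adding one atom in $(1/2,2)$ turns it into a nondegenerate probability law with mean $\mu=1$. Let $\xi$ have this law.

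Consider $x_i^{3/2}H(\lambda/x_i)$ as $i\to\infty$. The $i$th component of the law contributes
$$\int\big((\lambda(x-1/x_i))^2\wedge1\big)\pi_i(\dd x),$$
which tends to $M_W(\lambda)$ if $i/x_i\to0$. The added atom and the earlier components contribute at most $C_i\lambda^2x_i^{-1/2}$, where $C_i$ depends only on $x_1,\ldots,x_{i-1}$. The later components contribute at most $x_i^{3/2}\sum_{k>i}x_k^{-3/2}\pi_k(\R)$. Hence, if $x_i$ increases fast enough, $x_i^{3/2}H(\lambda/x_i)\to M_W(\lambda)$. By monotonicity the convergence is locally uniform in $\lambda\geq0$. Choose a subsequence $(y_i)$ of $(x_i)$ such that $y_{i+1}\geq4y_i$ and
\begin{equation}\label{sub}
|y_i^{3/2}H(\lambda/y_i)-M_W(\lambda)|\leq2^{-i},\quad0\leq\lambda\leq i.
\end{equation}

Put $T_j:=\sum_{i\leq j}y_i^{3/2}/i$, and let $h:=j/y_j$ and $a:=j$ on $[T_{j-1},T_j)$. Then $h$ is nonincreasing. Since $T_{j+1}\geq2T_j$, we have $a(2t)\leq a(t)+1$, so $a$ is slowly varying. For $t\in[T_{j-1},T_j)$, relation \eqref{sub} and dominated convergence give
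$$G(t,a(t)/\lambda)=\sum_{i\leq j}\frac{y_i^{3/2}}{i}H\Big(\frac{\lambda i}{jy_i}\Big)+O(1/j)=\sum_{i\leq j}\frac1iM_W(\lambda i/j)+o(1).$$
The last sum is a Riemann sum for $M_V(\lambda)$. It converges to $M_V(\lambda)$ because, by monotonicity of $M_W$, its terms with $i\leq\varepsilon j$ add up to at most $2\int_0^{\varepsilon+1/j}M_W(\lambda u)\dd u/u$. By part (a), \eqref{onedim} holds for a suitable $b$. \qed

\section{Proof of Theorem \ref{main}}\label{sec:main}

We use Karamata's theorem and Potter's bounds (Theorems 1.5.11 and 1.5.6 in \cite{BGT}). In Steps 1 and 2 we show that any two of the three conditions imply (SV), the relation
\begin{equation}\label{power}
G(t,a(t)/\lambda)\to\lambda^\alpha,\quad\lambda>0,
\end{equation}
and, if $\alpha>1$, the bound
\begin{equation}\label{potter}
G(t,a(t)/\lambda)\leq C\lambda^\beta\quad\text{for all $\lambda\leq1$ and all large $t$},
\end{equation}
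with some $\beta\in(1,\alpha)$.

\medskip
\noindent{\sc Step 1} (The cases in which (DA) holds). Condition (DA) means that $\Prob\{\xi>x\}$ is regularly varying of index $-\alpha$ if $\alpha<2$, and that $\E\xi^2\1_{\{\xi\leq x\}}$ is slowly varying if $\alpha=2$. In both cases
$$H(\theta)=2\mu^{-1}\theta^2\int_0^{1/\theta}x\Prob\{|\eta|>x\}\dd x$$
is regularly varying at $0$ of index $\alpha$. Since $h/a(t)\to0$ uniformly, \eqref{power} follows from \eqref{norm}, and \eqref{potter} follows from Potter's bound for $H$.

Suppose that (RV) holds as well. Then
$$\frac{G(t,a(t))}{tH(h(t)/a(t))}=\int_0^1\frac{H(h(tx)/a(t))}{H(h(t)/a(t))}\dd x\to\infty$$
by Fatou's lemma, because the integrand tends to $1/x$. Hence $tH(h(t)/a(t))\to0$. For $\rho>1$ we get
$$G(2t,\rho a(t))\leq G(t,\rho a(t))+tH(h(t)/a(t))\to\rho^{-\alpha}<1.$$
Since $G(2t,a(2t))\to1$, this gives $a(2t)\leq\rho a(t)$ for large $t$. As $a$ is nondecreasing, (SV) follows.

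\medskip
\noindent{\sc Step 2} (The case in which (RV) and (SV) hold). By (SV), \eqref{H} and \eqref{norm}, $G(t/c,a(t))\to1$ for each $c>0$. If $c>\lambda^\alpha$, then $\lambda h(y)\leq h(y/c)$ for large $y$. Hence
$$G(t,a(t)/\lambda)\leq cG(t/c,a(t))+o(1)\to c.$$
For $c<\lambda^\alpha$ the inequalities are reversed. This proves \eqref{power}.

Let $1<\beta<\beta'<\alpha$. Potter's bound and monotonicity give $h(y)\leq C\rho^{1/\beta'}h(\rho y)$ for all $\rho\geq1$ and $y\geq0$. Take $\rho=\lambda^{-\beta'}$. Using \eqref{H} twice and then Potter's bound for $a^2$, we obtain, for large $t$,
$$G(t,a(t)/\lambda)\leq\frac{C}{\rho}G(\rho t,a(t))\leq\frac{C}{\rho}\,\frac{a^2(\rho t)}{a^2(t)}\,G(\rho t,a(\rho t))\leq C\rho^{-\beta/\beta'}=C\lambda^\beta.$$

\medskip
\noindent{\sc Step 3} (Centering and the limit process). Put $b_0(t):=a(t)\int_0^t\Psi(h(y)/a(t))\dd y$. By \eqref{power} and Theorem \ref{general}(a),
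$$(Y(t)-b_0(t))/a(t)~\tod~L_\alpha(1)-c_\alpha,\qquad c_\alpha:=\log\E e^{L_\alpha(1)}.$$
Here $c_1=0$ by definition. Let $\alpha>1$, let $\nu_t$ be the L\'evy measure of $Z(t)/a(t)$, and let $\varsigma^2$ and $\nu$ be the characteristics of $L_\alpha(1)$. The measures $(x^2\wedge1)\nu_t(\dd x)$ converge weakly, as in the proof of Lemma \ref{id}. Moreover, $\nu_t((-\infty,-r])\leq G(t,ra(t))\leq Cr^{-\beta}$ for $r\geq1$ by \eqref{potter}. Since $\beta>1$, uniform integrability gives
$$\int_0^t\kappa\Big(\frac{h(y)}{a(t)}\Big)\dd y=\int_\R(e^x-1-x)\nu_t(\dd x)\to\frac{\varsigma^2}2+\int_\R(e^x-1-x)\nu(\dd x)=c_\alpha.$$
By Lemma \ref{compare}(c), $(b_0(t)-\mu^{-1}\int_0^th(y)\dd y)/a(t)\to c_\alpha$. Thus, for every $\alpha\in[1,2]$, relation \eqref{onedim} holds with $V=L_\alpha(1)$ and with $b$ as in Theorem \ref{main}.

Now apply Theorem \ref{general}(b) with $u^{1/\alpha}$ in place of $u$. By stability, $u^{1/\alpha}L_\alpha(1)\eqd L_\alpha(u)+e(u)$ for a nonrandom function $e$ with $e(1)=0$. So we may take $A(u^{1/\alpha})=L_\alpha(u)+e(u)$ and $D(u^{1/\alpha})=D_\alpha(u)+e(u)$. The limit process is $L_\alpha(1)-L_\alpha(u)+D_\alpha(u)$, which has the same finite-dimensional distributions as $X_\alpha$. This proves \eqref{new}.

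\medskip
\noindent{\sc Step 4} (Necessity of (SV)). Suppose that \eqref{new} holds, and write $g:=g(t,1)$. Since $a(g)\sim a(t)$, we have $G(g,a(t))\to1$. By Theorem \ref{transfer} and Lemma \ref{id}, $G(t+g,a(t)/\lambda)\to\lambda^\alpha$ for all $\lambda>0$. Monotonicity of $h$ gives
$$G(2t,a(t))-G(t,a(t))\leq G(t+g,a(t))-G(t\wedge g,a(t))\to0.$$
Hence, for $\rho>1$,
$$G(2t,\rho a(t))\leq G(t+g,\rho a(t))+o(1)\to\rho^{-\alpha}<1,$$
and (SV) follows as in Step 1. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
If $\sigma^2<\infty$, then (DA) holds with $\alpha=2$, and $H(\theta)\sim\sigma^2\mu^{-3}\theta^2$ as $\theta\to0$. So $a(t)=\sqrt{\sigma^2\mu^{-3}m(t)}$ satisfies \eqref{norm}, and Theorem \ref{main} applies. If $\sigma^2=\infty$, then $H(\theta)/\theta^2\to\infty$ as $\theta\to0$, whence $G(t,\sqrt{m(t)})\to\infty$. Proposition \ref{prop}(a) rules out tightness.
\end{proof}

\section{Proof of Theorem \ref{stationary}}\label{sec:stationary}

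(a) Take $a$ satisfying \eqref{norm}. If $Y(t_n)-b_n$ were tight, then $Y(t_n)/a(t_n)$ would converge to zero after centering. Theorem \ref{transfer} and Lemma \ref{id} would then give $G(t_n,a(t_n))\to0$, contrary to \eqref{norm}.

(b) Here $h(y)\to0$ as $y\to\infty$. For $T\leq t$ put
$$Y_T(t):=\sum_{k\geq0}h(t-S_k)\1_{\{0\leq t-S_k\leq T\}}-b(T),$$
so that $Y_t(t)=Y(t)-b(t)$. Let $Y^\ast_T(u)$ be the expression under the limit in the definition of $Y^\ast(u)$.

Take any $T_n\leq T_n'\leq t_n$ with $T_n\to\infty$. For large $n$, the functions $f_n(y):=h(t_n-y)\1_{\{T_n<t_n-y\leq T_n'\}}$ are nonnegative and $3$-monotone. They satisfy $\|f_n\|\to0$ and $\Lambda_n\to0$, and the corresponding $\hat Y_n$ is $Y_{T_n'}(t_n)-Y_{T_n}(t_n)$. By \eqref{core} and Lemma \ref{mgf}, it tends to zero in probability. Since the sequences were arbitrary,
\begin{equation}\label{tail}
\lim_{T\to\infty}\ \sup_{T\leq T'\leq t}\E\big(|Y_{T'}(t)-Y_T(t)|\wedge1\big)=0.
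\end{equation}

As $\xi$ is nonarithmetic with finite mean, the overshoot of $(S_k)$ over a high level converges in distribution to the stationary delay. Consequently the point process $\sum_k\delta_{S_k-t}$ converges in distribution, in the vague topology, to $\sum_k\delta_{S_k^\ast}$. The limit has intensity $\mu^{-1}\dd y$, and $h\1_{[0,T]}$ is bounded and a.e.\ continuous. Therefore $Y_T(t+u)\tod Y^\ast_T(u)$, jointly for any finite set of pairs $(T,u)$.

Letting $t\to\infty$ in \eqref{tail} shows that $Y_T^\ast(u)$ is Cauchy in probability as $T\to\infty$, so $Y^\ast(u)$ exists. Relation \eqref{tail} with $T'=t$ and the approximation theorem for weak convergence (Theorem 3.2 in \cite{Bill}) now give the convergence of finite-dimensional distributions.

Finally, $b(t)$ may be replaced by $\mu^{-1}\int_0^th(y)\dd y$ if and only if the difference of these two functions has a finite limit. For large $t$ this difference equals a constant plus $\int_{T_0}^t(\kappa+R)(h(y))\dd y$, with $T_0$ as in Section \ref{sec:transfer}. By Lemma \ref{compare}(c), it converges if and only if \eqref{linear} holds. \qed

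\end{document}
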